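\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red,urlcolor=cyan]{hyperref}

\numberwithin{equation}{section}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bs}{{\boldsymbol{s}}}
\newcommand{\bi}{{\mathbf{i}}}
\newcommand{\pos}{\mathbb{R}_{>0}}
\newcommand{\trop}{\mathbb{R}^{\mathsf{T}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\inprod}[2]{\langle #1, #2 \rangle}
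\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Exch}{\mathsf{Exch}}

\title[Linearization of finite subgroups of cluster modular groups]
{Nielsen realization and linearization for finite subgroups of cluster modular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for an arbitrary skew-symmetrizable mutation class $\bs$, every finite subgroup $G$ of the cluster modular group $\Gamma_\bs$ fixes a point of $\A_\bs(\pos)$ and a point of $\X_\bs(\pos)$. This removes the hypothesis from Ishibashi's cluster version of the Nielsen realization theorem, and in particular settles type $X_7$. We show moreover that both actions of $G$ are real-analytically conjugate to linear representations, by maps which make the ensemble map linear and the Poisson structure constant. Hence the fixed loci are open cells. The proof rests on a $G$-invariant vector field obtained by averaging radial vector fields over finitely many cluster charts.
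\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Kerckhoff's solution of the \emph{Nielsen realization problem} \cite{Ker83} says that a finite group of mapping classes of a hyperbolic surface fixes a point of the Teichm\"uller space. The question makes sense for any cluster structure. A mutation class $\bs$ of seeds of rank $n$ determines two \emph{cluster manifolds} $\A_\bs(\pos)$ and $\X_\bs(\pos)$, both diffeomorphic to $\bR^n$, together with the \emph{ensemble map} $p:\A_\bs(\pos)\to\X_\bs(\pos)$ and the \emph{cluster modular group} $\Gamma_\bs$, which acts on all of these \cite{FG09}. For mutation classes coming from marked surfaces, one recovers versions of the Teichm\"uller space and of the mapping class group.

Does every finite subgroup $G\subset\Gamma_\bs$ have a fixed point in the cluster manifolds? Topology alone does not answer this, since there are smooth actions of finite groups on Euclidean spaces without fixed points \cite{Kis63}. The cyclic case is treated in \cite{Ish19} and \cite[Appendix A]{Ish26}. For general $G$, Ishibashi \cite[Theorem 1]{Ish26} obtains a fixed point under the assumption that $\bs$ admits a \emph{filling set}, which is a finite collection of universally positive Laurent polynomials whose supports are large enough. He finds filling sets when $\bs$ has a cluster Donaldson--Thomas transformation, and for all finite mutation types other than $X_7$. By a separate argument, he also handles finite subgroups of the cluster realizations of Weyl groups. Type $X_7$ is left open in \cite[Remark 4.13]{Ish26}.

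In this paper, we answer the question for all mutation classes, and we describe the action of $G$ up to conjugacy.

\subsection{Nielsen realization theorem}
Our first result needs no assumption on $\bs$.

\begin{introthm}[Theorem \ref{thm:Nielsen}]\label{intro:Nielsen}
Let $\bs$ be any mutation class of skew-symmetrizable seeds. Then every finite subgroup $G\subset\Gamma_\bs$ has a fixed point in $\A_\bs(\pos)$, and hence also in $p(\A_\bs(\pos))\subset\X_\bs(\pos)$.
\end{introthm}

It is a consequence of the following stronger statement, which is our main theorem.

\begin{introthm}[Theorem \ref{thm:linearization}]\label{intro:linearization}
Let $\bs$ be any mutation class of rank $n$, and $G\subset\Gamma_\bs$ a finite subgroup. There exist $n$-dimensional real representations $W_\A$, $W_\X$ of $G$ and $G$-equivariant real-analytic diffeomorphisms
\[
\Phi_\A:\A_\bs(\pos)\xrightarrow{\sim}W_\A,\qquad \Phi_\X:\X_\bs(\pos)\xrightarrow{\sim}W_\X
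\]
such that $\Phi_\X\circ p\circ\Phi_\A^{-1}$ is linear, and $\Phi_\X$ carries the cluster Poisson structure to a constant one.
\end{introthm}

Thus the fixed loci of $G$ are diffeomorphic to Euclidean spaces. It follows that a cluster manifold is a classifying space for proper actions of any subgroup of $\Gamma_\bs$ that acts properly on it (Corollary \ref{cor:cells}). It also follows that Theorem \ref{intro:Nielsen} remains true if elements of $G$ are allowed to reverse the sign of the exchange matrix (Corollary \ref{cor:extended}). Such elements are the analogues of orientation-reversing mapping classes.

The proofs in \cite{Ker83,Ish26} minimize an invariant convex function, and the filling condition is what makes a minimum exist. We look instead for a zero of an invariant vector field. Let $x_j^\bi=\log X_j^\bi$ be the logarithmic coordinates on $\X_\bs(\pos)$ attached to a seed $\bi$. For a finite, connected, $G$-invariant set $\Sigma$ of seeds and $t\in\bR$, put
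\begin{equation}\label{eq:intro_field}
V_t:=\frac{1}{|\Sigma|}\sum_{\bi\in\Sigma}\sum_{j=1}^n(x_j^\bi-t)\frac{\partial}{\partial x_j^\bi}.
\end{equation}
In a single chart, this field takes the form
\[
V_t(x)=x-t\gamma+\Pi\,\nabla(th-\Lambda)(x).
\]
Here $\gamma$ is a constant vector, $\Pi$ is the skew-symmetric matrix of the Poisson structure, $h$ is a positive combination of logarithms of $F$-polynomials, and $\Lambda$ is a combination of Rogers dilogarithms. Since $V_t(x)-x$ is bounded, a zero always exists. The function $h$ is convex, and we show that the Hessian of $th-\Lambda$ is positive semidefinite up to an error that is exponentially small in $t$. Together with the skew-symmetry of $\Pi$, this implies for large $t$ that the zero is unique and is a global source. The flow of $V_t$ then provides the linearization.

Several ingredients come from earlier work. The idea of turning Laurent positivity \cite{LS15,GHKK} into convexity in logarithmic charts, for use in this problem, is due to \cite{Ish26}; we do not use the fixed point theorems of that paper. The role of the dilogarithm as a Hamiltonian for mutations goes back to Fock and Goncharov \cite{FG09}, and the appearance of the Rogers dilogarithm in this formalism is explained by Gekhtman, Nakanishi and Rupel \cite{GNR17}. The fields $\partial/\partial x_j^\bi$ generate the cluster earthquakes of Asaka, Ishibashi and Kano \cite{AIK}.

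\subsection{Uniqueness and tropical fixed points}
For the Donaldson--Thomas transformation in finite type, de Saint Germain and Lu \cite{dSGL} proved that the fixed point is unique. For a general finite subgroup, uniqueness is decided by the piecewise linear action on the tropical cluster manifold $\X_\bs(\trop)$.

\begin{introthm}[Theorem \ref{thm:tropical}]\label{intro:tropical}
Let $G\subset\Gamma_\bs$ be a finite subgroup. In any logarithmic cluster chart, the asymptotic cone of the fixed locus of $G$ in $\X_\bs(\pos)$ is the fixed locus of $G$ in $\X_\bs(\trop)$. In particular, $G$ has exactly one fixed point in $\X_\bs(\pos)$ if and only if it has no nonzero fixed point in $\X_\bs(\trop)$.
\end{introthm}

\subsection*{Organization of the paper}
Section \ref{sec:convex} contains the analysis, namely a Hessian estimate for the dilogarithm and a linearization criterion for vector fields. It does not involve cluster algebras. In Section \ref{sec:cluster}, we fix conventions and state the results on cluster algebras that we quote. The three theorems are proved in Section \ref{sec:Nielsen}.

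\section{Convex functions and vector fields}\label{sec:convex}

We equip $\bR^n$ with the standard inner product, and write $\nabla f$ and $\nabla^2f$ for the gradient and the Hessian of a function $f$. For symmetric matrices, $S\le S'$ means that $S'-S$ is positive semidefinite, and a scalar $c$ stands for $c\,\Id$. Inequalities between functions are understood to hold at every point.

\subsection{Log-polynomial functions and the dilogarithm}

\begin{lem}\label{lem:logpoly}
Let $F=\sum_\alpha c_\alpha y^\alpha$ be a nonzero polynomial in $n$ variables with nonnegative coefficients, and put $f(x):=\log F(e^{x_1},\dots,e^{x_n})$. Then $\nabla f$ and $\nabla^2f$ are bounded, and $\nabla^2f\ge0$.
\end{lem}

\begin{proof}
The numbers $c_\alpha e^{\inprod{\alpha}{x}-f(x)}$ define a probability measure on the finite set of exponents of $F$. Its mean is $\nabla f(x)$, and its covariance matrix is $\nabla^2f(x)$.
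\end{proof}

We will use three real-analytic functions of one variable:
\[
\ell(u):=\log(1+e^u),\qquad \eta(u):=\ell(u)-u\ell'(u),\qquad \cL(u):=\int_{-\infty}^u\eta(v)\,dv.
\]
They satisfy
\begin{equation}\label{eq:elementary}
0<\ell'<1,\qquad 0<\ell''(u)\le e^{-|u|},\qquad \eta'(u)=-u\ell''(u),\qquad 0<\eta\le\log2.
\end{equation}
The last property follows from the third, because $\eta(u)\to0$ as $u\to\pm\infty$. The value $\cL(u)$ is twice the Rogers dilogarithm of $e^u/(1+e^u)$, although we only need \eqref{eq:elementary}.

\begin{lem}\label{lem:Hessian}
Let $h,u:\bR^n\to\bR$ be smooth functions with $h$ convex. Suppose that a constant $C>0$ satisfies
\[
|\nabla u|\le C,\qquad \pm\nabla^2u\le C\,\nabla^2h,\qquad \nabla^2(\ell\circ u)\le C\,\nabla^2h.
\]
Then, for every $R\ge1$, we have
\[
\pm\nabla^2(\cL\circ u)\le 3CR\,\nabla^2h+C^2Re^{-R}.
\]
\end{lem}

\begin{proof}
Put $P:=\nabla u\,(\nabla u)^\top$, so that $0\le P\le C^2$. By the chain rule,
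\begin{align*}
\ell''(u)P&=\nabla^2(\ell\circ u)-\ell'(u)\nabla^2u\le2C\,\nabla^2h,\\
\nabla^2(\cL\circ u)&=-u\ell''(u)P+\eta(u)\nabla^2u.
\end{align*}
We have $|u|\ell''(u)\le R\ell''(u)+Re^{-R}$. This is clear where $|u|\le R$, and elsewhere it follows from $|u|e^{-|u|}\le Re^{-R}$. Therefore
\[
\pm\nabla^2(\cL\circ u)\le 2CR\,\nabla^2h+C^2Re^{-R}+C\,\nabla^2h.\qedhere
\]
\end{proof}

\subsection{Hamiltonian perturbations of the Euler vector field}
We recall a classical theorem of Poincar\'e; see \cite[\S5]{IY08}.

\begin{thm}[Poincar\'e]\label{thm:Poincare}
Let $V(w)=Jw+O(|w|^2)$ be a germ of a holomorphic vector field at $0\in\mathbb{C}^n$. Suppose that the eigenvalues $\lambda_1,\dots,\lambda_n$ of $J$ have positive real parts, and satisfy no relation $\lambda_i=\sum_jm_j\lambda_j$ with $m_j\in\bZ_{\ge0}$ and $\sum_jm_j\ge2$. Then some biholomorphic germ $w\mapsto w+O(|w|^2)$ carries $V$ to the linear vector field $Jw$.
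\end{thm}

\begin{prop}\label{prop:criterion}
Let $\Pi$ be a real skew-symmetric $n\times n$ matrix, $b\in\bR^n$, and $H:\bR^n\to\bR$ a real-analytic function with bounded gradient. Suppose that there are $\delta,M>0$ with
\begin{equation}\label{eq:almost_convex}
-\delta\le\nabla^2H\le M\qquad\text{and}\qquad\theta:=2\|\Pi\|\sqrt{\delta(M+2\delta)}<\frac13,
\end{equation}
where $\|\Pi\|$ is the operator norm. Then the vector field $V(x):=x-b+\Pi\nabla H(x)$ has the following properties.
\begin{enumerate}
\item There is $c>0$ with $|V(x)-V(y)|\ge c|x-y|$ for all $x,y$, and $V$ has exactly one zero $o$.
\item There is a unique real-analytic diffeomorphism $\Phi:\bR^n\to\bR^n$ with $\Phi(o)=0$ and $d\Phi_o=\Id$ that carries $V$ to the linear vector field $Jw$, where $J:=dV_o$.
\item Every real-analytic diffeomorphism $\phi$ of $\bR^n$ preserving $V$ fixes $o$ and satisfies $\Phi\circ\phi=d\phi_o\circ\Phi$.
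\item We have $d\Phi_x\,\Pi\,d\Phi_x^\top=\Pi$ for all $x$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1: A matrix inequality.}
Let $S$ be a symmetric matrix with $-\delta\le S\le M$, and put $N:=S+2\delta$. Then $\delta\le N\le M+2\delta$, so that
\[
\delta|w|^2\le\inprod{Nw}{w},\qquad |Nw|^2\le(M+2\delta)\inprod{Nw}{w}
\]
for all $w\in\bR^n$. Skew-symmetry gives $\inprod{Nw}{\Pi Nw}=0$, and hence $\inprod{Nw}{\Pi Sw}=-2\delta\inprod{Nw}{\Pi w}$. The absolute value of this number is at most $\theta\inprod{Nw}{w}$. Thus
\begin{equation}\label{eq:key}
(1-\theta)\inprod{Nw}{w}\le\inprod{Nw}{(\Id+\Pi S)w}\le(1+\theta)\inprod{Nw}{w}.
\end{equation}

\smallskip\noindent
\textbf{Step 2: The zero.}
For $x,y\in\bR^n$, we have
\begin{equation}\label{eq:mean_value}
V(x)-V(y)=(\Id+\Pi S)(x-y),\qquad S:=\int_0^1\nabla^2H(y+s(x-y))\,ds.
\end{equation}
By \eqref{eq:key}, the inequality in (1) holds with $c=(1-\theta)\delta/(M+2\delta)$. The map $x\mapsto b-\Pi\nabla H(x)$ has bounded image, so it has a fixed point by Brouwer's theorem. This proves (1). After a translation, we may assume that $o=0$.

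\smallskip\noindent
\textbf{Step 3: The zero is a global source.}
Since $V$ is globally Lipschitz, its flow $\varphi_s$ is defined for all $s\in\bR$ and consists of real-analytic diffeomorphisms. Consider
\[
Q(x):=H(x)-H(0)-\inprod{\nabla H(0)}{x}+\delta|x|^2.
\]
We have $Q(0)=0$, $\nabla Q(0)=0$ and $\nabla^2Q\ge\delta$. Hence $\frac\delta2|x|^2\le Q(x)\le\inprod{\nabla Q(x)}{x}$. Taking $y=0$ in \eqref{eq:mean_value}, we get $V(x)=(\Id+\Pi S)x$ and $\nabla Q(x)=Nx$. So \eqref{eq:key} gives $\inprod{\nabla Q}{V}\ge(1-\theta)Q$, and therefore
\begin{equation}\label{eq:Lyapunov}
Q(\varphi_{-s}(x))\le e^{-(1-\theta)s}Q(x)\qquad(s\ge0).
\end{equation}

\smallskip\noindent
\textbf{Step 4: Linearization.}
Apply \eqref{eq:key} with $S=\nabla^2H(0)$, so that $J=\Id+\Pi S$. In the operator norm associated with the inner product $\inprod{N\,\cdot}{\cdot}$, we obtain
\begin{equation}\label{eq:growth}
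\|e^{sJ}\|\le e^{(1+\theta)s},\qquad\|e^{-sJ}\|\le e^{-(1-\theta)s}\qquad(s\ge0).
\end{equation}
The real parts of the eigenvalues of $J$ thus lie in the open interval $(2/3,4/3)$. Hence Theorem \ref{thm:Poincare} applies and gives a linearizing germ $\Phi_0$ tangent to the identity.

This germ is unique. Indeed, two such germs differ by a germ $\Psi$ that is tangent to the identity and preserves the field $Jw$. The homogeneous part $\Psi_m$ of degree $m\ge2$ of its Taylor series satisfies
\[
\Psi_m(w)=e^{sJ}\Psi_m(e^{-sJ}w)=O\big(e^{(1+\theta-m(1-\theta))s}\big)\qquad(s\to+\infty),
\]
so it vanishes. By uniqueness, $\Phi_0$ commutes with complex conjugation, that is, it is real.

Choose $\epsilon>0$ so small that $\Phi_0$ is a linearizing diffeomorphism from $\Omega:=\{Q<\epsilon\}$ onto a neighborhood of $0$. By \eqref{eq:Lyapunov}, for $s\ge0$ we have $\varphi_{-s}(\Omega)\subset\Omega$, and so $\Phi_0\circ\varphi_{-s}=e^{-sJ}\Phi_0$ on $\Omega$. Consequently, the diffeomorphisms
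\[
e^{sJ}\circ\Phi_0\circ\varphi_{-s}:\ \varphi_s(\Omega)\to e^{sJ}\Phi_0(\Omega)\qquad(s\ge0)
\]
extend one another as $s$ increases. Their domains exhaust $\bR^n$ by \eqref{eq:Lyapunov}, and their images exhaust $\bR^n$ by \eqref{eq:growth}. Their union is the required map $\Phi$. It is unique because its germ is. This proves (2).

If $\phi$ preserves $V$, then it fixes the only zero of $V$, and $d\phi_o$ commutes with $J$. So $(d\phi_o)^{-1}\circ\Phi\circ\phi$ has the properties that characterize $\Phi$. This proves (3).

\smallskip\noindent
\textbf{Step 5: The Poisson structure.}
From $dV=\Id+\Pi\nabla^2H$, we get $dV\,\Pi+\Pi\,dV^\top=2\Pi$. Hence $d\varphi_s\,\Pi\,d\varphi_s^\top=e^{2s}\Pi$, since along each trajectory both sides solve $\dot Y=dV\,Y+Y\,dV^\top$ with initial value $\Pi$. Define $B(\Phi(x)):=d\Phi_x\,\Pi\,d\Phi_x^\top$. Then $B(0)=\Pi$, and $\Phi\circ\varphi_s=e^{sJ}\Phi$ gives $B(w)=e^{-2s}e^{sJ}B(e^{-sJ}w)e^{sJ^\top}$. Subtracting the same identity at $w=0$ and using \eqref{eq:growth}, we find
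\[
B(w)-\Pi=e^{-2s}e^{sJ}\big(B(e^{-sJ}w)-B(0)\big)e^{sJ^\top}=O\big(e^{(3\theta-1)s}\big)\qquad(s\to+\infty).
\]
Thus $B(w)=\Pi$, which proves (4).
\end{proof}

\section{Cluster algebra}\label{sec:cluster}

Our conventions agree with those of \cite{Ish26}. The exchange matrices are the transposes of those in \cite{FZ07}. We put $I:=\{1,\dots,n\}$ and $[u]_+:=\max\{u,0\}$, the latter applied entrywise to vectors.

\subsection{Seeds and cluster manifolds}
A (labeled) \emph{seed} is a triple $\bi=(\ve,\mathbf{A},\mathbf{X})$. Here $\mathbf{A}=(A_j)_{j\in I}$ and $\mathbf{X}=(X_j)_{j\in I}$ are free generating sets of two fixed fields of rational functions over $\bQ$. The \emph{exchange matrix} $\ve$ is an integral $I\times I$ matrix such that $(\ve_{ij}d_j)$ is skew-symmetric for some positive integers $d_j$. We take the $d_j$ to have greatest common divisor $1$ on each indecomposable block of $\ve$, so that they are determined by $\ve$.

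We write $a_j:=\log A_j$ and $x_j:=\log X_j$. The \emph{mutation} $\bi'=\mu_k(\bi)$ at $k\in I$ is given by $\ve'_{ij}=-\ve_{ij}$ if $k\in\{i,j\}$, by
$\ve'_{ij}=\ve_{ij}+[\ve_{ik}]_+[\ve_{kj}]_+-[-\ve_{ik}]_+[-\ve_{kj}]_+$ otherwise, and by
\begin{align}
a'_k&=-a_k+\log\Big(e^{\sum_j[\ve_{kj}]_+a_j}+e^{\sum_j[-\ve_{kj}]_+a_j}\Big),& a'_j&=a_j,\label{eq:A}\\
x'_k&=-x_k,& x'_j&=x_j+[\ve_{jk}]_+x_k-\ve_{jk}\ell(x_k)\label{eq:X}
\end{align}
for $j\ne k$. It does not change the $d_j$. A \emph{mutation class} $\bs$ is the set of all seeds obtained from a given one by mutations and permutations of the labels. The data of a seed $\bi\in\bs$ will carry a superscript $\bi$ when necessary.

The \emph{cluster manifolds} $\A_\bs(\pos)$ and $\X_\bs(\pos)$ are the real-analytic manifolds with global charts
\[
a^\bi:\A_\bs(\pos)\xrightarrow{\sim}\bR^n,\qquad x^\bi:\X_\bs(\pos)\xrightarrow{\sim}\bR^n\qquad(\bi\in\bs)
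\]
related by \eqref{eq:A}, \eqref{eq:X} and permutations. The \emph{ensemble map} $p$ and the Poisson structure on $\X_\bs(\pos)$ are defined by
\[
x^\bi\circ p=\ve^\bi a^\bi,\qquad\{x_i^\bi,x_j^\bi\}=\Pi_{ij}^\bi:=\ve_{ij}^\bi d_j^\bi,
\]
and neither depends on $\bi$ \cite{FG09}. In particular, the Hamiltonian vector field $\Ham(f)$ of a function $f$ on $\X_\bs(\pos)$ is given by $\Pi^\bi\nabla f$ in each chart $x^\bi$.

\subsection{Cluster modular group}
The \emph{labeled exchange graph} $\Exch_\bs$ is the connected graph on the vertex set $\bs$ whose edges record the mutations $\mu_k$ and the transpositions of labels. Each edge is labeled by the operation it records. The \emph{cluster modular group} $\Gamma_\bs$ consists of the automorphisms $\phi$ of $\Exch_\bs$ that preserve the edge labels and satisfy $\ve^{\phi(\bi)}=\ve^\bi$ for all $\bi$. It acts on the cluster manifolds by
\begin{equation}\label{eq:action}
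a^\bi\circ\phi=a^{\phi^{-1}(\bi)},\qquad x^\bi\circ\phi=x^{\phi^{-1}(\bi)},
\end{equation}
and $p$ is equivariant.

\begin{rem}
Suppose that some indices of an integral exchange matrix are declared frozen. This does not change the cluster manifolds, and it replaces $\Gamma_\bs$ by a subgroup. So our results include that setting.
\end{rem}

The following is standard \cite[\S2.3]{FG09}.

\begin{lem}\label{lem:fiber}
Identify $\A_\bs(\pos)$ with $\bR^n$ by a chart $a^{\bi_0}$, and put $K:=\ker\ve^{\bi_0}\subset\bR^n$. There is a representation $\rho:\Gamma_\bs\to GL(K)$ such that $\phi(a+\beta)=\phi(a)+\rho(\phi)\beta$ for all $\phi\in\Gamma_\bs$, $a\in\bR^n$ and $\beta\in K$.
\end{lem}

\begin{proof}
For $\beta\in\ker\ve^\bi$, we have $\sum_j[\ve_{kj}^\bi]_+\beta_j=\sum_j[-\ve_{kj}^\bi]_+\beta_j$. By \eqref{eq:A}, translation by $\beta$ in the chart of $\bi$ is then a translation in the chart of $\mu_k(\bi)$, by a vector $\beta'$ depending linearly on $\beta$. This translation preserves $p$, so $\beta'\in\ker\ve^{\mu_k(\bi)}$. Composing along a path from $\bi_0$ to $\phi^{-1}(\bi_0)$ gives the linear map $\rho(\phi)$. The displayed identity determines $\rho(\phi)$, and shows that $\rho$ is a homomorphism.
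\end{proof}

\subsection{$F$-polynomials}
Let $T$ be a subtree of $\Exch_\bs$ with root $\bi_0$, and orient its edges away from the root. Following the paths in $T$, one attaches to each vertex $\bi$ the \emph{$c$-vectors} $c_j^\bi\in\bZ^n$ and the nonzero \emph{$F$-polynomials} $F_j^\bi\in\bZ[y_1,\dots,y_n]$, for $j\in I$. At the root, $c_j^{\bi_0}$ is the $j$-th unit vector and $F_j^{\bi_0}=1$. A transposition of labels permutes these data.

\begin{thm}[{\cite[Propositions 3.13 and 5.1]{FZ07}}]\label{thm:separation}
For each vertex $\bi$ of $T$ and $k\in I$, we have
\[
X_k^\bi=(\mathbf{X}^{\bi_0})^{c_k^\bi}\prod_{j\in I}F_j^\bi(\mathbf{X}^{\bi_0})^{\ve_{kj}^\bi}.
\]
For each edge $\bi\to\bi'=\mu_k(\bi)$ of $T$, we have $F_j^{\bi'}=F_j^\bi$ for $j\ne k$, and
\[
F_k^\bi F_k^{\bi'}=y^{[c_k^\bi]_+}\prod_{j\in I}(F_j^\bi)^{[\ve_{kj}^\bi]_+}+y^{[-c_k^\bi]_+}\prod_{j\in I}(F_j^\bi)^{[-\ve_{kj}^\bi]_+}.
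\]
\end{thm}

\begin{thm}[Laurent positivity \cite{GHKK}; \cite{LS15} in the skew-symmetric case]\label{thm:positivity}
The $F$-polynomials have nonnegative coefficients.
\end{thm}

Write $x:=x^{\bi_0}$ and $f_j^\bi(x):=\log F_j^\bi(e^{x_1},\dots,e^{x_n})$. By Theorem \ref{thm:positivity}, Lemma \ref{lem:logpoly} applies to each $f_j^\bi$. In logarithmic form, Theorem \ref{thm:separation} reads
\begin{align}
x_k^\bi&=\inprod{c_k^\bi}{x}+\sum_{j\in I}\ve_{kj}^\bi f_j^\bi,\label{eq:sep}\\
f_k^\bi+f_k^{\bi'}&=\inprod{[-c_k^\bi]_+}{x}+\sum_{j\in I}[-\ve_{kj}^\bi]_+f_j^\bi+\ell(x_k^\bi).\label{eq:rec}
\end{align}
For \eqref{eq:rec}, note that the ratio of the two terms in the recursion, evaluated at $y=\mathbf{X}^{\bi_0}$, is $X_k^\bi$.

\section{Nielsen realization theorem}\label{sec:Nielsen}

Throughout this section, $\bs$ is an arbitrary mutation class and $G\subset\Gamma_\bs$ is a finite subgroup.

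\subsection{An invariant vector field}
For each seed $\bi$, consider the coordinate vector fields and the Euler vector field on $\X_\bs(\pos)$:
\[
\partial_j^\bi:=\frac{\partial}{\partial x_j^\bi},\qquad E^\bi:=\sum_{j\in I}x_j^\bi\,\partial_j^\bi.
\]
By \eqref{eq:action}, every $\phi\in\Gamma_\bs$ satisfies
\begin{equation}\label{eq:push}
\phi_*\partial_j^\bi=\partial_j^{\phi(\bi)},\qquad\phi_*E^\bi=E^{\phi(\bi)}.
\end{equation}
A transposition of labels permutes the $\partial_j^\bi$ and leaves $E^\bi$ unchanged.

\begin{lem}\label{lem:mutation_fields}
Let $\bi'=\mu_k(\bi)$, and distinguish the data of $\bi'$ from those of $\bi$ by a prime. Then $\partial'_j=\partial_j$ for $j\ne k$, and
\begin{align}
d_k\partial'_k&=-d_k\partial_k+\sum_{j\in I}[-\ve_{kj}]_+d_j\partial_j-\Ham(\ell(x_k)),\label{eq:mut_partial}\\
E'&=E-d_k^{-1}\Ham(\cL(x_k)).\label{eq:mut_Euler}
\end{align}
\end{lem}

\begin{proof}
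By \eqref{eq:X}, we have $x_k=-x'_k$ and $x_j=x'_j-[\ve_{jk}]_+x_k+\ve_{jk}\ell(x_k)$ for $j\ne k$. Differentiating gives $\partial'_j=\partial_j$ for $j\ne k$, and
\begin{equation}\label{eq:partial_k}
\partial'_k=-\partial_k+\sum_{j\in I}\big([\ve_{jk}]_+-\ve_{jk}\ell'(x_k)\big)\partial_j.
\end{equation}
Now \eqref{eq:mut_partial} follows from $[\ve_{jk}]_+d_k=[-\ve_{kj}]_+d_j$ and $\Ham(x_k)=d_k\sum_j\ve_{jk}\partial_j$. Next, $E'x_k=x_k$, and for $j\ne k$,
\[
E'x_j=x'_j-[\ve_{jk}]_+x_k+\ve_{jk}x_k\ell'(x_k)=x_j-\ve_{jk}\eta(x_k).
\]
Since $\cL'=\eta$, this is \eqref{eq:mut_Euler}.
\end{proof}

Fix a seed $\bi_0$. For each $\phi\in G$, choose a path in $\Exch_\bs$ from $\bi_0$ to $\phi(\bi_0)$, taking the trivial path for the identity. The union of all $G$-translates of these paths is a finite, connected, $G$-invariant subgraph. Let $\Sigma$ be its vertex set.

\begin{dfn}
For $t\in\bR$, the \emph{averaged radial field} is the vector field \eqref{eq:intro_field}, that is,
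\[
V_t:=\frac1{|\Sigma|}\sum_{\bi\in\Sigma}\Big(E^\bi-t\sum_{j\in I}\partial_j^\bi\Big).
\]
\end{dfn}

It is $G$-invariant by \eqref{eq:push}. To compute it, we identify $\X_\bs(\pos)$ with $\bR^n$ by the chart $x=x^{\bi_0}$, and put $\Pi:=\Pi^{\bi_0}$. We also choose a spanning tree $T$ of the subgraph above, rooted at $\bi_0$; it need not be $G$-invariant. This gives the functions $f_j^\bi$ for $\bi\in\Sigma$. Let $\Lambda^\bi$ be the sum of the functions $\cL(x_k^{\mathbf{j}})/d_k^{\mathbf{j}}$ over all mutation edges $\mathbf{j}\to\mu_k(\mathbf{j})$ on the path from $\bi_0$ to $\bi$ in $T$. Define
\[
h:=\frac1{|\Sigma|}\sum_{\bi\in\Sigma}\sum_{j\in I}\frac{f_j^\bi}{d_j^\bi},\qquad\Lambda:=\frac1{|\Sigma|}\sum_{\bi\in\Sigma}\Lambda^\bi.
\]

\begin{lem}\label{lem:formula}
There is $\gamma\in\bR^n$ such that $V_t(x)=x-t\gamma+\Pi\nabla(th-\Lambda)(x)$ for all $t\in\bR$.
\end{lem}

\begin{proof}
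Summing \eqref{eq:mut_Euler} along $T$, we get $E^\bi=x-\Pi\nabla\Lambda^\bi$. So it suffices to prove that the vector fields
\[
Z_j^\bi:=d_j^\bi\partial_j^\bi+\Ham(f_j^\bi)\qquad(\bi\in\Sigma,\ j\in I)
\]
are constant in the chart $x$. This holds at the root, and a transposition only permutes these fields. Along an edge $\bi\to\bi'=\mu_k(\bi)$ of $T$, we have $Z_j^{\bi'}=Z_j^\bi$ for $j\ne k$. In $Z_k^{\bi'}$, the terms $\Ham(\ell(x_k^\bi))$ coming from \eqref{eq:mut_partial} and \eqref{eq:rec} cancel, and we are left with
\[
Z_k^{\bi'}=-Z_k^\bi+\sum_{j\in I}[-\ve_{kj}^\bi]_+Z_j^\bi+\Pi\,[-c_k^\bi]_+.
\]
The claim follows by induction.
\end{proof}

\begin{prop}\label{prop:large_t}
For all sufficiently large $t$, the field $V_t$ satisfies the hypotheses of Proposition \ref{prop:criterion}, with $b=t\gamma$ and $H=th-\Lambda$.
\end{prop}

\begin{proof}
The positive constants $C_0,C_1,C_2$ below do not depend on $t$ or $R$. By Lemma \ref{lem:logpoly}, the finitely many functions $f_j^\bi$ are convex, with bounded gradients and Hessians. The same is therefore true of $h$. Each $f_j^\bi$ occurs in $h$ with a positive coefficient, so
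\begin{equation}\label{eq:domination}
0\le\nabla^2f_j^\bi\le C_0\nabla^2h\qquad(\bi\in\Sigma,\ j\in I).
\end{equation}

The function $\Lambda$ is a finite linear combination of functions $\cL\circ u$, where $u=x_k^\bi$ for an edge $\bi\to\mu_k(\bi)$ of $T$. By \eqref{eq:sep} and \eqref{eq:rec}, both $u$ and $\ell\circ u$ are linear combinations of the functions in \eqref{eq:domination} and of linear functions of $x$. Here we use that both ends of the edge belong to $\Sigma$. Hence each such $u$ satisfies the hypotheses of Lemma \ref{lem:Hessian}. It follows that
\[
\pm\nabla^2\Lambda\le C_1R\,\nabla^2h+C_1Re^{-R}\qquad\text{for all }R\ge1.
\]
Also, $\nabla(\cL\circ u)=\eta(u)\nabla u$ is bounded. So $H=th-\Lambda$ is real-analytic with bounded gradient.

For $t\ge C_1$, take $R=t/C_1$. We obtain
\[
-te^{-t/C_1}\le\nabla^2H\le2t\,\nabla^2h+te^{-t/C_1}\le C_2t.
\]
With $\delta:=te^{-t/C_1}$ and $M:=C_2t$, we have $\delta(M+2\delta)\to0$ as $t\to\infty$. Thus \eqref{eq:almost_convex} holds for large $t$.
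\end{proof}

From now on, we fix such a $t$ and write $V:=V_t$. The unique zero of $V$ is already a fixed point of $G$ in $\X_\bs(\pos)$. It need not lie in the image of $p$, and we deal with this next.

\begin{ex}[Markov quiver]
Let $\ve$ be the skew-symmetric $3\times3$ matrix with $\ve_{12}=\ve_{23}=\ve_{31}=2$. The mutation $\mu_1$ followed by the transposition $(2\ 3)$ defines an involution
\[
\phi(x)=\big(-x_1,\ x_3+2x_1-2\ell(x_1),\ x_2+2\ell(x_1)\big).
\]
Let $\Sigma$ consist of $\bi_0$, $\mu_1(\bi_0)$ and their images under $(2\ 3)$. Lemma \ref{lem:mutation_fields} gives
\[
V_t(x)=x+\eta(x_1)\,(0,1,-1)-t\,\big(0,\ 1+\ell'(x_1),\ 2-\ell'(x_1)\big).
\]
The only zero is $(0,\frac32t-\log2,\frac32t+\log2)$, which is indeed fixed by $\phi$. For $t\ne0$, it lies outside the image $\{x_1+x_2+x_3=0\}$ of $p$.
\end{ex}

\subsection{Linearization and Nielsen realization}

\begin{thm}[Linearization]\label{thm:linearization}
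There exist $n$-dimensional real representations $W_\A$, $W_\X$ of $G$ and $G$-equivariant real-analytic diffeomorphisms $\Phi_\A:\A_\bs(\pos)\to W_\A$ and $\Phi_\X:\X_\bs(\pos)\to W_\X$ such that $\Phi_\X\circ p\circ\Phi_\A^{-1}$ is linear, and $\Phi_\X$ carries the Poisson structure to a constant one.
\end{thm}

\begin{proof}
\textbf{Step 1: The manifold $\X_\bs(\pos)$.}
Let $o$ and $\Phi$ be given by Proposition \ref{prop:criterion} for the field $V$. Since $G$ preserves $V$, part (3) shows that $G$ fixes $o$ and that $\Phi$ is equivariant, where the target $W_\X:=\bR^n$ carries the representation $\phi\mapsto d\phi_o$. By part (4), $\Phi$ carries the Poisson structure to the constant one with matrix $\Pi$.

\smallskip\noindent
\textbf{Step 2: The image of $p$.}
In the chart $x$, the image of $p$ is the subspace $U:=\ve^{\bi_0}\bR^n=\Pi\,\bR^n$. Taking images in the identity $d\Phi_x\,\Pi\,d\Phi_x^\top=\Pi$, we get $d\Phi_x(U)=U$ for all $x$. So both $\Phi$ and $\Phi^{-1}$ send each translate of $U$ into a translate of $U$. Hence $\Phi(U)$ is a translate of $U$.

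The affine subspace $\Phi(U)\subset W_\X$ is $G$-invariant, because $p$ and $\Phi$ are equivariant. The barycenter of any orbit in it is a $G$-fixed vector $w_0\in\Phi(U)$. Put $\Phi_\X:=\Phi-w_0$. This map is still equivariant, still makes the Poisson structure constant, and sends $p(\A_\bs(\pos))$ onto the linear subspace $U\subset W_\X$. In particular, $U$ is a subrepresentation of $W_\X$.

\smallskip\noindent
\textbf{Step 3: The fibers of $p$.}
Identify $\A_\bs(\pos)$ with $\bR^n$ by $a^{\bi_0}$, and let $K$ and $\rho$ be as in Lemma \ref{lem:fiber}. Choose a linear projection $q:\bR^n\to K$, and define
\[
\kappa(a):=\frac1{|G|}\sum_{\phi\in G}\rho(\phi)^{-1}q(\phi(a)).
\]
The map $\kappa:\A_\bs(\pos)\to K$ is real-analytic and $G$-equivariant, and $\kappa(a+\beta)=\kappa(a)+\beta$ for $\beta\in K$. It follows that $(p,\kappa):\A_\bs(\pos)\to p(\A_\bs(\pos))\times K$ is a real-analytic diffeomorphism. Indeed, if $\sigma:U\to\bR^n$ is a linear right inverse of $\ve^{\bi_0}$, then the inverse of $(p,\kappa)$ is $(y,\beta)\mapsto\sigma(y)+\beta-\kappa(\sigma(y))$.

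Now put $W_\A:=U\oplus K$ and $\Phi_\A:=(\Phi_\X\circ p,\kappa)$. This is an equivariant real-analytic diffeomorphism, and $\Phi_\X\circ p\circ\Phi_\A^{-1}$ is the projection onto $U\subset W_\X$.
\end{proof}

\begin{thm}[Nielsen realization]\label{thm:Nielsen}
For any mutation class $\bs$, every finite subgroup $G\subset\Gamma_\bs$ has a fixed point in $\A_\bs(\pos)$ and a fixed point in $p(\A_\bs(\pos))\subset\X_\bs(\pos)$.
\end{thm}

\begin{proof}
Take $\Phi_\A^{-1}(0)$ and its image under $p$.
\end{proof}

\begin{cor}\label{cor:cells}
Let $\cV$ be one of the manifolds $\A_\bs(\pos)$, $\X_\bs(\pos)$ and $p(\A_\bs(\pos))$.
\begin{enumerate}
\item For every finite subgroup $G\subset\Gamma_\bs$, the fixed locus $\cV^G$ is a closed submanifold, real-analytically diffeomorphic to $\bR^m$ for some $m\ge0$. The representations of $G$ on the tangent spaces $T_g\cV$, for $g\in\cV^G$, are all isomorphic.
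\item If a subgroup $\Gamma\subset\Gamma_\bs$ acts properly discontinuously on $\cV$, then $\cV$ is a classifying space for proper actions of $\Gamma$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) holds for linear actions, so it follows from Theorem \ref{thm:linearization}. In (2), the manifold $\cV$ has the structure of a proper $\Gamma$-CW complex, as does any manifold with a smooth proper action \cite{Ill00}. By (1), the fixed locus of each finite subgroup is contractible. These two properties define the classifying space.
\end{proof}

In particular, the eigenvalues of a finite order element at a fixed point do not depend on the fixed point. So the \emph{cluster exponents} of \cite{dSGL} can be defined without assuming that the fixed point is unique.

\begin{rem}
The action of $\Gamma_\bs$ is not proper in general, and infinite subgroups can have fixed points. For example, take the following member of a family of mutation-periodic matrices from \cite{FM11}:
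\[
\ve=\begin{pmatrix}0&2&-4&2\\-2&0&10&-4\\4&-10&0&2\\-2&4&-2&0\end{pmatrix}.
\]
The mutation $\mu_1$ followed by a cyclic relabeling preserves $\ve$. The resulting element of $\Gamma_\bs$ acts by $(A_1,A_2,A_3,A_4)\mapsto(A_2,A_3,A_4,(A_2^2A_4^2+A_3^4)/A_1)$. It fixes the point where all $A_j=1/\sqrt2$. It has infinite order, since the last coordinate increases strictly along the forward orbit of $(1,1,1,1)$.
\end{rem}

Let $\widehat\Gamma_\bs$ be the group of label-preserving automorphisms $\phi$ of $\Exch_\bs$ such that $\ve^{\phi(\bi)}=\pm\ve^\bi$ for all $\bi$, with a sign independent of $\bi$. It contains $\Gamma_\bs$ with index at most $2$. Since \eqref{eq:A} is unchanged when $\ve$ is replaced by $-\ve$, the first formula in \eqref{eq:action} defines an action of $\widehat\Gamma_\bs$ on $\A_\bs(\pos)$.

\begin{cor}\label{cor:extended}
Every finite subgroup $\widehat G\subset\widehat\Gamma_\bs$ has a fixed point in $\A_\bs(\pos)$.
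\end{cor}

\begin{proof}
The subgroup $G:=\widehat G\cap\Gamma_\bs$ is normal of index at most $2$. The quotient $\widehat G/G$ acts on $\A_\bs(\pos)^G$, which is diffeomorphic to $\bR^m$. Every involution of $\bR^m$ has a fixed point, by Smith theory \cite[Chapter III]{Bre72}.
\end{proof}

We do not claim that the action of $\widehat G$ is linearizable: a sign-reversing element exchanges the roles of $V_t$ and $V_{-t}$.

\subsection{Tropical fixed points}
The \emph{tropical cluster manifold} $\X_\bs(\trop)$ has global charts $\xi^\bi:\X_\bs(\trop)\to\bR^n$, related by \eqref{eq:X} with $\ell(u)$ replaced by $[u]_+$. The group $\Gamma_\bs$ acts on it as in \eqref{eq:action}. We identify it with $\bR^n$ by $\xi^{\bi_0}$, and write $\phi^{\mathsf T}$ for the action of $\phi$. The maps $\xi^\bi$ and $\phi^{\mathsf T}$ commute with multiplication by positive scalars.

Both kinds of mutation are Lipschitz, and $0\le\ell(u)-[u]_+\le\log2$. Hence there is a constant $C\ge1$ such that
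\begin{equation}\label{eq:comparison}
|x^\bi(y)-\xi^\bi(z)|\le C(|y-z|+1),\qquad|\phi(y)-\phi^{\mathsf T}(z)|\le C(|y-z|+1)
\end{equation}
for all $y,z\in\bR^n$, $\bi\in\Sigma$ and $\phi\in G$. By the \emph{asymptotic cone} of a subset of $\bR^n$, we mean the set of all limits $\lim_m g_m/r_m$, where the $g_m$ lie in the subset and $r_m\to+\infty$.

\begin{thm}\label{thm:tropical}
The asymptotic cone of $\X_\bs(\pos)^G\subset\bR^n$ is $\X_\bs(\trop)^G$. In particular, $\X_\bs(\pos)^G$ is a single point if and only if $\X_\bs(\trop)^G=\{0\}$.
\end{thm}

\begin{proof}
Suppose that the $g_m$ are fixed by $G$ and that $g_m/r_m\to z$ with $r_m\to+\infty$. Apply \eqref{eq:comparison} to the pair $(g_m,r_mz)$ and divide by $r_m$. In the limit, we get $\phi^{\mathsf T}(z)=z$ for all $\phi\in G$.

Conversely, let $z\in\X_\bs(\trop)^G$, and write $z^\bi:=\xi^\bi(z)$. For all large $r$, we will find a fixed point of $G$ within a bounded distance of $rz$. Put
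\[
Y^\bi:=\sum_{j\in I}z_j^\bi\,\partial_j^\bi,\qquad Y:=\frac1{|\Sigma|}\sum_{\bi\in\Sigma}Y^\bi.
\]
Since $z^{\phi(\bi)}=z^\bi$ for $\phi\in G$, the field $Y$ is $G$-invariant by \eqref{eq:push}. Let $R_0:=1+\sup_x|V(x)-x|$ and $R_1:=C(R_0+1)$, and let $B_r$ be the closed ball of radius $R_1$ centered at $rz$.

We claim that the $C^1$-norm of $r(Y-z)$ on $B_r$ tends to $0$ as $r\to\infty$. The field $Y^{\bi_0}$ is the constant $z$, and transpositions do not change $Y^\bi$. For an edge $\bi\to\bi'=\mu_k(\bi)$ of $T$, the tropical mutation rule and \eqref{eq:partial_k} give
\[
Y^{\bi'}-Y^\bi=\big(z_k^\bi\,\ell'(x_k^\bi)-[z_k^\bi]_+\big)\,\frac{\Pi\nabla x_k^\bi}{d_k^\bi}.
\]
The gradient and the Hessian of $x_k^\bi$ are bounded, by \eqref{eq:sep}. If $z_k^\bi=0$, the scalar factor in parentheses vanishes. Otherwise, $x_k^\bi=rz_k^\bi+O(1)$ on $B_r$ by \eqref{eq:comparison}, so this factor and its gradient are $O(e^{-r|z_k^\bi|})$ on $B_r$. Summing along $T$ proves the claim.

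Now consider the $G$-invariant field $V-rY$ for large $r$. By the claim and Proposition \ref{prop:criterion} (1), it is injective on $B_r$. By the claim again, the map $x\mapsto x-V(x)+rY(x)$ sends the closed ball of radius $R_0$ about $rz$ into itself. So $V-rY$ has a zero $g_r$ with $|g_r-rz|\le R_0$. For $\phi\in G$, the point $\phi(g_r)$ is also a zero, and it lies in $B_r$ by \eqref{eq:comparison}. Hence $\phi(g_r)=g_r$. Since $g_r/r\to z$, the first assertion follows.

Finally, the asymptotic cone of a nonempty set is $\{0\}$ exactly when the set is bounded. The fixed locus is closed and diffeomorphic to $\bR^m$ by Corollary \ref{cor:cells}, so it is bounded exactly when $m=0$.
\end{proof}

\end{document}
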